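\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathop{{}\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\BH}{\mathrm{BH}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The exact growth rate in the dimension-free Remez inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial of total degree $d$ and individual degree less than $K$ is controlled on the polytorus by its values on the grid of $K$-th roots of unity, with a constant $C(d,K)$ that does not depend on the number of variables. Klein, Slote, Volberg and Zhang proved $C(d,K)\le(\mathcal O(\log K))^d$, and with Becker they asked for the correct dependence on $K$.

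We find the exact exponential rate for every $K\ge2$. There is an explicit $\gamma_K$ such that
\[
\tfrac1{32}\,\gamma_K^{\,d-K}\le C(d,K)\le\gamma_K^{\,d}\qquad\text{for all }d.
\]
For even $K$ it is the root greater than $1$ of $x^{K+1}=x^K+3x+1$. In general $\gamma_K^K\sim4K/\log K$, so the optimal base tends to $1$ as $K$ grows. We also determine $C(d,K)$ up to constant factors whenever $d/K$ is bounded. In particular, for $d\le K$ the classical univariate bound $\mathcal O(\log K)$ holds in every dimension.
\end{abstract}

\section{Introduction}

\subsection{Motivation: from cyclic groups to the polytorus}

Let $\T=\{z\in\C:|z|=1\}$, and let $\Om_K\subset\T$ be the group of $K$-th roots of unity, $K\ge2$. Through its Fourier expansion, every function on $\Om_K^n$ extends to a polynomial
\[
f(z)=\sum_{\alpha\in\{0,\dots,K-1\}^n}\widehat f(\alpha)z^\alpha .
\]
We say $f$ is \emph{of degree $d$} if it has this form and $\widehat f(\alpha)=0$ whenever $|\alpha|:=\sum_i\alpha_i>d$. Write $\|\cdot\|_X$ for the supremum norm on $X$, and let $C(d,K)$ be the least constant such that
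\[
\|f\|_{\T^n}\le C(d,K)\,\|f\|_{\Om_K^n}
\]
for all $n$ and all $f$ of degree $d$. It is not obvious that this constant is finite.

\begin{theorem}[Dimension-free Remez inequality \cite{KSVZ}]\label{thm:KSVZ}
$C(d,K)\le(\mathcal O(\log K))^d$.
\end{theorem}

This inequality lets one import estimates from the polytorus into Fourier analysis on $\Z_K^n$. In \cite{KSVZ} it supplies the Bohnenblust--Hille inequalities needed to run the Eskenazis--Ivanisvili learning algorithm \cite{EI} on cyclic groups. A different proof, with a larger constant, is in \cite{SVZ}.

Becker, Klein, Slote, Volberg and Zhang \cite{BKSVZ} extended Theorem \ref{thm:KSVZ} to other product sets and to $L^p$ norms. By tensoring a univariate example they showed that $C(d,K)$ grows exponentially in $d$, and they asked for the optimal dependence on $K$ \cite[Question 1]{BKSVZ}. Their example has degree $K-1$ and gains a factor of order $\log K$. The optimal base was thus only known to lie between $\exp(c\log\log K/K)$ and $\mathcal O(\log K)$.

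The case $K=2$ is understood. An estimate of Klimek gives $C(d,2)\le(1+\sqrt2)^d$ (see \cite[Lemma 1.3]{DMP}). Casta\~no-Mar\'in, N\'u\~nez-Alarc\'on and Santos \cite{CNS} recently showed that this is sharp up to a constant factor. To our knowledge the optimal base was not known for any $K\ge3$, nor was it known to be bounded in $K$.

\subsection{From $\log K$ to the optimal base}

We answer the question of \cite{BKSVZ} for the grids $\Om_K^n$.

\begin{theorem}[Sharp Remez inequality]\label{thm:main}
Let $K\ge2$, and let $1/\gamma_K$ be the largest $r\in(0,1)$ such that
\begin{equation}\label{eq:radius}
|1-w^K|\ \ge\ |w-w^K|+r^K|1-w|\qquad\text{for all }|w|=r.
\end{equation}
Then for every $d\ge0$,
\[
\tfrac1{32}\,\gamma_K^{\,d-K}\ \le\ C(d,K)\ \le\ \gamma_K^{\,d}.
\]
We have $\gamma_K\le\min\{1+\sqrt2,\,(3K)^{1/K}\}$, and $\gamma_K^K\sim4K/\log K$ as $K\to\infty$. For even $K$, $\gamma_K$ is the unique root in $(1,\infty)$ of $x^{K+1}=x^K+3x+1$.
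\end{theorem}

For instance $\gamma_2=1+\sqrt2$, and numerically $\gamma_3\approx1.86$ and $\gamma_4\approx1.71$. A convenient form of the upper bound is
\[
\|f\|_{\T^n}\le(3K)^{d/K}\,\|f\|_{\Om_K^n}.
\]
The same method gives the optimal base when $\T$ is replaced by any compact subset of $\C$ (Theorem \ref{thm:E}).

The two bounds in Theorem \ref{thm:main} differ by a factor independent of $d$, so they determine $C(d,K)$ up to constants when $K$ is fixed. Our second result covers the opposite regime, where $K$ is large and $d/K$ is bounded.

\begin{theorem}[Degrees comparable to $K$]\label{thm:small}
Fix an integer $j\ge1$. Let $d=jK+N$ with $|N|\le K/2$, and put $N_\pm=\max(\pm N,0)$. Then, with implied constants depending only on $j$,
\[
C(d,K)\asymp
\begin{cases}
\log\dfrac{2K}{1+N_-}+N_+ & \text{if } j=1,\\[2mm]
K^{j-1}+N_+^{\,j} & \text{if } j\ge2.
\end{cases}
\]
\end{theorem}

By monotonicity $C(d,K)\asymp1$ for $d\le K/2$. Thus $C(d,K)\asymp\log\frac{2K}{K-d}$ for all $d<K$. For $n=1$, estimates of this kind go back to Bernstein (see \cite[Ch.~X, \S7]{Zyg}), and Theorem \ref{thm:small} shows that in this range additional variables cost only a constant factor. Beyond $d=K$ the constant gains a factor of $K$ each time $d$ increases by $K$.

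\subsection{Proof ideas: one function for both bounds}

The proof in \cite{KSVZ} writes $f(z)$ as a weighted average of values $f(W)$, where $W\in\Om_K^n$ has correlated coordinates. That argument sees only how many variables occur in each monomial, as is made explicit in \cite[Theorem 2.2]{DGMMM}. For that notion of degree the base $\log K$ is necessary, by the tensor example above. To do better one must use the fact that large exponents consume much of the total degree.

We keep the idea of a correlated average, but construct it differently. To each $z\in\C$ we attach the function
\[
F(\xi)=\frac{2\,(1+z\xi+\dots+(z\xi)^{K-1})}{1-\xi^K}-1 .
\]
If $z\in\Om_K$, then $F$ has positive real part in the whole unit disc. Otherwise positivity may stop at a smaller radius, and both of our bounds are governed by that radius.

Suppose $\re F\ge0$ on the circle $|\xi|=r$. We turn these values into a family of probability measures on $\Om_K$, indexed by $\zeta\in\T$. Their $k$-th moments are Laurent polynomials in $\zeta$ with top power $\zeta^k$, and they equal $z^k$ at $\zeta=1/r$. Using the same $\zeta$ in all coordinates and applying the maximum principle gives $|f(z)|\le r^{-d}\|f\|_{\Om_K^n}$.

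Suppose instead that $F(\xi_0)=\iu t$ with $t\in\R$. Then the Taylor coefficients of $1/(F-\iu t)$ grow like $|\xi_0|^{-d}$. These coefficients are polynomials in $z,\dots,z^{K-1}$, regarded as independent moments, and they stay bounded on the moments of probability measures. Symmetrizing over many variables turns them into nearly extremal $f$.

Several tools here are classical. Bounding a polynomial along a complex curve whose boundary lies in a real convex body is the approach of Lundin \cite{Lun} and Baran \cite{Bar} to extremal functions. Our test polynomials are built from the moments of Aleksandrov--Clark measures \cite{Cla}. The symmetrization is standard, and is used for $K=2$ in \cite{CNS}.

\subsection{Organization}

Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds of Theorem \ref{thm:main}. Section \ref{sec:small} proves Theorem \ref{thm:small}. Section \ref{sec:app} gives applications.

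\section{A sharp dimension-free Remez inequality}\label{sec:upper}

We call $m=(m_1,\dots,m_{K-1})\in\C^{K-1}$ a \emph{moment vector}, and always set $m_0=1$. Let $\Delta$ be the set of moment vectors $m_k=\sum_{\om\in\Om_K}\mu(\om)\om^k$ of probability measures $\mu$ on $\Om_K$. For $z\in\C$ put $e(z)=(z,z^2,\dots,z^{K-1})$. Given moment vectors $\mathbf m=(m^{(1)},\dots,m^{(n)})$, define
\[
f[\mathbf m]=\sum_\alpha\widehat f(\alpha)\prod_{i=1}^n m^{(i)}_{\alpha_i}.
\]
Thus $f[e(z_1),\dots,e(z_n)]=f(z)$. If every $m^{(i)}$ lies in $\Delta$, then $f[\mathbf m]$ is the expectation of $f$ under a product measure on $\Om_K^n$.

For $|\xi|<1$ put
\begin{equation}\label{eq:F}
F_m(\xi)=\frac{1+\xi^K+2\sum_{k=1}^{K-1}m_k\xi^k}{1-\xi^K}
=1+2\sum_{\ell\ge1}m_{\ell\bmod K}\,\xi^\ell .
\end{equation}
If $m\in\Delta$, then $F_m(\xi)=\sum_\om\mu(\om)\frac{1+\om\xi}{1-\om\xi}$, which has positive real part. For general $m$, call $r\in(0,1)$ \emph{admissible for $m$} if $\re F_m\ge0$ on the circle $|\xi|=r$. By the minimum principle, all smaller radii are then admissible too.

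We start with one coordinate.

\begin{lemma}\label{lem:curve}
Let $r$ be admissible for $m$. Then there are $a_1,\dots,a_{K-1}\in\C$ such that the curve
\[
c_k(\zeta)=a_k\zeta^k+\overline{a_{K-k}}\,\zeta^{k-K},\qquad1\le k\le K-1,
\]
satisfies $c(\zeta)\in\Delta$ for all $\zeta\in\T$, and $c(1/r)=m$.
\end{lemma}

\begin{proof}
Put
\[
a_k=\frac{r^km_k-r^{2K-k}\,\overline{m_{K-k}}}{1-r^{2K}},\qquad
T(u)=1+2\re\sum_{k=1}^{K-1}a_ku^k\quad(u\in\T).
\]
For $\xi=ru$, formula \eqref{eq:F} gives
\begin{align*}
|1-\xi^K|^2\re F_m(\xi)
&=\re\Big[\Big(1+\xi^K+2\sum_km_k\xi^k\Big)\big(1-\bar\xi^{\,K}\big)\Big]\\
&=1-r^{2K}+2\re\sum_k\big(r^km_ku^k-r^{K+k}m_ku^{k-K}\big)\\
&=(1-r^{2K})\,T(u).
\end{align*}
In the last step we conjugated the terms with negative powers of $u$ and replaced $k$ by $K-k$ in them. Hence $T\ge0$ on $\T$.

For $\zeta\in\T$ define $\mu_\zeta(\om)=T(\zeta\bar\om)/K$ on $\Om_K$. The frequencies of $T$ lie strictly between $-K$ and $K$, so $\mu_\zeta$ is a probability measure. For $1\le k\le K-1$, only the frequencies $k$ and $k-K$ contribute to its $k$-th moment, which is therefore $c_k(\zeta)$. Finally,
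\[
(1-r^{2K})\,c_k(1/r)=\big(m_k-r^{2K-2k}\overline{m_{K-k}}\big)+\big(r^{2K-2k}\overline{m_{K-k}}-r^{2K}m_k\big)=(1-r^{2K})\,m_k.\qedhere
\]
\end{proof}

In many coordinates, we move along all the curves with a single parameter $\zeta$.

\begin{proposition}[Interpolation formula]\label{prop:interp}
Let $r$ be admissible for each of $m^{(1)},\dots,m^{(n)}$. Then there are dependent random variables $\zeta\in\T$ and $W\in\Om_K^n$ such that, for every $d$ and every $f$ of degree $d$,
\[
f[\mathbf m]=r^{-d}\,\E\big[\zeta^{-d}f(W)\big].
\]
In particular $|f[\mathbf m]|\le r^{-d}\|f\|_{\Om_K^n}$.
\end{proposition}

\begin{proof}
Let $c^{(i)}$ and $\mu^{(i)}_\zeta$ be the curves and measures of Lemma \ref{lem:curve}. Draw $\zeta$ from the Poisson density $(1-r^2)/|1-r\zeta|^2$ on $\T$, so that $\E\zeta^{-\ell}=r^\ell$ for $\ell\ge0$. Given $\zeta$, draw the coordinates $W_i\sim\mu^{(i)}_\zeta$ independently. Then
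\[
\E[f(W)\mid\zeta]=g(\zeta):=f[c^{(1)}(\zeta),\dots,c^{(n)}(\zeta)].
\]
Each $c^{(i)}_k$ contains no power of $\zeta$ above $k$, so the Laurent polynomial $g$ contains no power above $d$. Thus $\zeta^{-d}g(\zeta)$ is a polynomial in $1/\zeta$, and its expectation is its value at $\zeta=1/r$. That value is $r^dg(1/r)=r^df[\mathbf m]$.
\end{proof}

It remains to find the radii that are admissible for every point of the circle. Write $S(w)=1+w+\dots+w^{K-1}$, so that
\begin{equation}\label{eq:Fz}
F_{e(z)}(\xi)=\frac{2S(z\xi)}{1-\xi^K}-1.
\end{equation}

\begin{lemma}\label{lem:radius}
A radius $r\in(0,1)$ is admissible for all $e(z)$, $z\in\T$, if and only if \eqref{eq:radius} holds.
\end{lemma}

\begin{proof}
For $y\in\C$ we have $\re y\ge\frac12$ exactly when $|y|\ge|y-1|$. So with $w=z\xi$,
\begin{equation}\label{eq:equiv}
\re F_{e(z)}(\xi)\ge0\iff|S(w)|\ge|S(w)-1+\xi^K|,
\end{equation}
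and equality on one side corresponds to equality on the other. As $z$ ranges over $\T$ and $\xi$ over $r\T$, the pair $(w,\xi^K)$ ranges over all of $r\T\times r^K\T$. Hence the condition is $|S(w)|\ge|S(w)-1|+r^K$ for all $|w|=r$. Multiplying by $|1-w|$ gives \eqref{eq:radius}.
\end{proof}

Put $\kappa=1$ if $K$ is even and $\kappa=\cos(\pi/K)$ if $K$ is odd. In both cases $\kappa\ge\frac12$.

\begin{lemma}\label{lem:gamma}
The number $\gamma=\gamma_K>1$ is well defined, and
\begin{equation}\label{eq:gamma}
2\gamma+\kappa(\gamma+1)\ \le\ \gamma^K(\gamma-1)\ \le\ 3\gamma+1 .
\end{equation}
\end{lemma}

\begin{proof}
By the triangle inequality, \eqref{eq:radius} holds as soon as $1-r^K\ge r+r^K+r^K(1+r)$, that is,
\begin{equation}\label{eq:suff}
1-r\ge r^K(3+r).
\end{equation}
Conversely, suppose \eqref{eq:radius} holds. Take $w=r\om$, where $\om\in\Om_K$ has real part $-\kappa$. Then $w^K=r^K$, $|w-w^K|\ge r+\kappa r^K$ and $|1-w|\ge1+\kappa r$. Therefore
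\begin{equation}\label{eq:nec}
1-r\ge r^K\big(2+\kappa(1+r)\big).
\end{equation}
So the set of $r$ satisfying \eqref{eq:radius} is nonempty and bounded away from $1$. Being closed in $(0,1)$, it has a largest element $1/\gamma$. At $r=1/\gamma$, \eqref{eq:nec} is the left inequality of \eqref{eq:gamma}. Also \eqref{eq:suff} cannot be strict there, since a larger $r$ would then satisfy it. This is the right inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except the lower bound]
Proposition \ref{prop:interp} and Lemma \ref{lem:radius} give $C(d,K)\le\gamma^d$.

The function $\phi(x)=x^K(x-1)/(3x+1)$ increases on $[1,\infty)$. By \eqref{eq:gamma} we have $\phi(\gamma)\le1$, with equality for even $K$. This gives the equation for even $K$.

For $x=1+\sqrt2$ we have $x^2(x-1)=3x+1$, so $\phi(x)\ge1$ and $\gamma\le x$. For $x=(3K)^{1/K}$, the inequality $\phi(x)\ge1$ reads $(3K-3)(x-1)\ge4$. For $K=2$ the left side is $3(\sqrt6-1)>4$. For $K\ge3$ it is at least $3(1-1/K)\log(3K)\ge2\log9>4$. So $\gamma\le(3K)^{1/K}$.

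In particular $\gamma\to1$ as $K\to\infty$, and \eqref{eq:gamma} gives $\gamma^K\log\gamma\to4$. Thus $u=K\log\gamma$ satisfies $ue^u\sim4K$. It follows that $u\sim\log K$ and $\gamma^K=e^u\sim4K/\log K$.
\end{proof}

\section{Optimality of the base}\label{sec:lower}

Give the variable $m_k$ weight $k$. We say a polynomial $P(m_1,\dots,m_{K-1})$ is \emph{of weight $d$} if each of its monomials has total weight at most $d$. Such polynomials produce test functions for the Remez inequality.

\begin{lemma}\label{lem:sym}
Let $P$ be of weight $d$ and let $z\in\C$. There are $n$-variate polynomials $f_n$ of degree $d$ such that
\[
\|f_n\|_{\Om_K^n}\le\|P\|_\Delta\qquad\text{and}\qquad\lim_{n\to\infty}f_n(z,\dots,z)=P(e(z)).
\]
\end{lemma}

\begin{proof}
Expand
\[
P\Big(\frac1n\sum_ix_i,\ \frac1n\sum_ix_i^2,\ \dots,\ \frac1n\sum_ix_i^{K-1}\Big)
\]
and reduce all exponents modulo $K$ to obtain $f_n$. The reduction does not raise the total degree or change the values on $\Om_K^n$. For $x\in\Om_K^n$, the argument of $P$ is the moment vector of the empirical measure of $x$. This proves the norm bound.

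A monomial $m_{k_1}\cdots m_{k_p}$ of $P$ becomes the average of the reductions of $x_{i_1}^{k_1}\cdots x_{i_p}^{k_p}$ over all $(i_1,\dots,i_p)$. Terms with distinct indices are unaffected by the reduction, and equal $z^{k_1+\dots+k_p}$ at $(z,\dots,z)$. The other terms form a fraction $\mathcal O_p(1/n)$ of the total, and each has modulus at most $\max(1,|z|)^d$.
\end{proof}

We write $[\xi^d]$ for the coefficient of $\xi^d$ in a power series.

\begin{lemma}\label{lem:test}
Let $t\in\R$, and let $b$ be a univariate polynomial of degree less than $d$. Then
\[
P(m)=[\xi^d]\ \frac{b(\xi)}{F_m(\xi)-\iu t}
\]
is a polynomial of weight $d$, and $\|P\|_\Delta\le2\|b\|_\T/(1+t^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:F}, $[\xi^\ell]F_m$ is of weight $\ell$ for each $\ell$. Since $F_m(0)-\iu t=1-\iu t$ is a nonzero constant, the same holds for $H=1/(F_m-\iu t)$. So $P$ is of weight $d$.

If $m\in\Delta$, then $\re H>0$ in the unit disc. By the Herglotz representation there is a positive measure $\nu$ on $\T$, of mass $\re H(0)=1/(1+t^2)$, with $[\xi^\ell]H=2\int\lambda^\ell\,d\nu(\lambda)$ for all $\ell\ge1$. As $\deg b<d$, we get $P(m)=2\int\lambda^d\,b(\bar\lambda)\,d\nu(\lambda)$.
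\end{proof}

These lemmas match Proposition \ref{prop:interp} for any target set. For a nonempty compact $E\subset\C$, let $1/\gamma_K(E)$ be the supremum of the radii admissible for all $e(z)$, $z\in E$. This supremum is positive because $F_m(0)=1$. By Lemma \ref{lem:radius}, $\gamma_K(\T)=\gamma_K$. Let $C_E(d,K)$ be the least constant such that $\|f\|_{E^n}\le C_E(d,K)\|f\|_{\Om_K^n}$ for all $n$ and all $f$ of degree $d$.

\begin{theorem}\label{thm:E}
There is $c=c(E,K)>0$ such that $c\,\gamma_K(E)^d\le C_E(d,K)\le\gamma_K(E)^d$ for all $d$.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:interp}. Write $\gamma=\gamma_K(E)$. Constant functions show $C_E(d,K)\ge1$, so for the lower bound we may assume $\gamma>1$ and $d>K$.

The minimum of $\re F_{e(z)}(\xi)$ over $z\in E$ and $|\xi|=r$ is continuous in $r$, so it vanishes at $r=1/\gamma$. Hence there are $z\in E$, $t\in\R$ and $\xi_0$ with
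\[
|\xi_0|=1/\gamma,\qquad F_{e(z)}(\xi_0)=\iu t.
\]
The polynomial
\[
q(\xi)=(1-\xi^K)\big(F_{e(z)}(\xi)-\iu t\big)=2S(z\xi)-(1+\iu t)(1-\xi^K)
\]
has degree at most $K$ and vanishes at $\xi_0$. Let $v$ be a nonzero polynomial of degree at most one, and put
\[
b(\xi)=\frac{v(\xi)\,q(\xi)}{1-\xi/\xi_0}.
\]
This is a polynomial of degree at most $K<d$. The corresponding $P$ of Lemma \ref{lem:test} satisfies
\[
P(e(z))=[\xi^d]\ \frac{v(\xi)(1-\xi^K)}{1-\xi/\xi_0}=\xi_0^{-d}\,v(\xi_0)(1-\xi_0^K),
\]
because the numerator has degree at most $K+1\le d$. Lemmas \ref{lem:sym} and \ref{lem:test} now give
\begin{equation}\label{eq:lower}
C_E(d,K)\ge\frac{(1+t^2)\,|v(\xi_0)|\,|1-\xi_0^K|}{2\|b\|_\T}\ \gamma^d .
\end{equation}
Taking $v=1$ completes the proof.
\end{proof}

For the circle, a better choice of $v$ makes the constant explicit.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
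For $d\le K$ the bound follows from $C(d,K)\ge1$. For $d>K$ we use \eqref{eq:lower} with $E=\T$ and $v(\xi)=1-z\xi$. On $\T$,
\[
|v(\xi)q(\xi)|\le2|1-(z\xi)^K|+4|1+\iu t|\le8(1+t^2),\qquad|1-\xi/\xi_0|\ge\gamma-1 .
\]
So $\|b\|_\T\le8(1+t^2)/(\gamma-1)$.

Put $r=1/\gamma$ and $w=z\xi_0$. Equality holds in \eqref{eq:equiv} at $\xi_0$, so $|S(w)|\le|S(w)-1|+r^K$. Multiplying by $|1-w|$ and using \eqref{eq:nec},
\[
r^K|1-w|\ \ge\ |1-w^K|-|w-w^K|\ \ge\ 1-r-2r^K\ \ge\ \kappa r^K .
\]
Hence $|v(\xi_0)|\ge\frac12$. Also $r^K\le\frac12$ by \eqref{eq:nec}, so $|1-\xi_0^K|\ge\frac12$. Now \eqref{eq:lower} gives $C(d,K)\ge(\gamma-1)\gamma^d/64$, and $\gamma-1\ge2\gamma^{-K}$ by \eqref{eq:gamma}.
\end{proof}

\begin{remark}\label{rem:limsup}
For infinitely many $d$, the upper bound is sharp up to a factor $\mathcal O(\log K)$. Keep $z,t,\xi_0,r$ as in the last proof, and write $F=F_{e(z)}$ and $H=1/(F-\iu t)$. Taking $b=1$ in Lemma \ref{lem:test} gives $|[\xi^d]H|\le2C(d,K)$ for $d\ge1$. Estimating $(1-x)|H(x\xi_0)|$ by its power series and letting $x\uparrow1$ yields
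\[
\limsup_{d\to\infty}\ 2\,C(d,K)\,\gamma_K^{-d}\ge|\xi_0F'(\xi_0)|^{-1}.
\]
Differentiate \eqref{eq:Fz}, using $|1-z\xi_0|\ge\frac12$ and $r^K\le\frac12$. This gives $|\xi_0F'(\xi_0)|=\mathcal O(1+Kr^K)$. Finally, $Kr^K\le K(1-r)\le K\log\gamma_K\le\log(3K)$.
\end{remark}

\section{Degrees comparable to $K$}\label{sec:small}

In this section $d=jK+N$ with $|N|\le K/2$, and implied constants may depend on $j$.

\subsection{Lower bounds}

\begin{lemma}\label{lem:stairs}
For integers $\ell\ge1$ and $M\ge0$ we have $C(\ell K+M,K)\ge(M/\ell)^\ell$.
\end{lemma}

\begin{proof}
The polynomial $P=(1-m_1m_{K-1})\,m_1^M$ is of weight $K+M$. On $\Delta$ we have $m_{K-1}=\overline{m_1}$. So with $x=|m_1|\le1$,
\[
|P|=(1-x^2)x^M\le2(1-x)x^M\le\frac2{M+1}.
\]
If $z^K=-1$, then $|P(e(z))|=2$. Lemma \ref{lem:sym} gives $C(K+M,K)\ge M+1$. Multiplying $\ell$ examples in disjoint sets of variables gives $C(\ell K+M,K)\ge(\lfloor M/\ell\rfloor+1)^\ell$.
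\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:small}]
Lemma \ref{lem:stairs} with $\ell=j$ gives $C(d,K)\gtrsim N_+^j$. For $j\ge2$, taking $\ell=j-1$ gives $C(d,K)\gtrsim K^{j-1}$, since $d-(j-1)K\ge K/2$.

For $j=1$ the logarithm comes from a classical univariate example. Put $M=\max(1,N_-)$ and
\[
g(z)=\sum_{M\le k\le K/3}\frac{z^k-z^{K-k}}k .
\]
This has degree at most $d$. On $\Om_K$ it equals $2\iu\sum_k\sin(k\theta)/k$, where $z=e^{\iu\theta}$, and such sums are bounded by an absolute constant. On the other hand,
\[
g(e^{\iu\pi/K})=2\sum_{M\le k\le K/3}\frac{\cos(\pi k/K)}k\ge\log\frac K{3M}.
\]
Together with $C(d,K)\ge1$, this gives $C(d,K)\gtrsim\log\frac{2K}{1+N_-}$.
\end{proof}

\subsection{Upper bounds}

Fix $f$ of degree $d$ with $\|f\|_{\Om_K^n}=1$, and fix $z\in\T^n$. We perturb the vectors $e(z_i)$ in their last few entries, so that a radius closer to $1$ becomes admissible. Few large exponents fit in one monomial, so the perturbation can then be undone by extrapolating a polynomial of degree $j$.

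For $\psi\in\C^{K-1}$ put
\[
\Lambda(\psi)=f[\mathbf m],\qquad\text{where}\quad m^{(i)}_k=z_i^k\big(1+(\bar z_i^{\,K}-1)\psi_k\big).
\]
Then $\Lambda(0)=f(z)$. For integers $1\le M\le K/2$ and for $h>0$, define
\[
\psi^M_k=\max\Big(0,\,1-\frac{K-k}M\Big),\qquad\eps_h(M)=\frac{e^{-h(K-M)}}{hM}.
\]
Note that $\psi^M_k=0$ for $k\le K-M$. In particular $\psi^1=0$.

\begin{lemma}\label{lem:ramp}
Let $1/K\le h\le1$. Suppose $\psi=\sum_a\beta_a\psi^{M_a}$ with $\beta_a\in\C$, $\sum_a\beta_a=1$ and $\sum_a|\beta_a|\,\eps_h(M_a)\le\frac1{16}$. Then $|\Lambda(\psi)|\le e^{hd}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:interp} it suffices to show that $r=e^{-h}$ is admissible for each $m^{(i)}$. Let $|\xi|=r$ and $w=z_i\xi$. Using $\xi^K-w^K=(\bar z_i^{\,K}-1)w^K$, we can rewrite \eqref{eq:F} as
\[
F_{m^{(i)}}(\xi)=\frac{1+w}{1-w}+\frac{2(\bar z_i^{\,K}-1)}{1-\xi^K}\Big(\sum_{k=1}^{K-1}\psi_kw^k+\frac{w^K}{1-w}\Big).
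\]
The last bracket is affine in $\psi$. For $\psi=\psi^M$ it equals
\[
\frac{w^{K-M+1}(1-w^M)}{M(1-w)^2},
\]
which has modulus at most $2h\,\eps_h(M)/|1-w|^2$. Therefore
\[
|1-w|^2\re F_{m^{(i)}}(\xi)\ \ge\ 1-r^2-\frac{8h}{16(1-r^K)}\ \ge\ (1-e^{-2})h-\frac h{2(1-e^{-1})}\ >\ 0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:small}]
Put $A=8(j+1)$. If $K<A$, then Theorem \ref{thm:main} gives $C(d,K)\lesssim1$, so assume $K\ge A$. Let $L$ be the largest power of $2$ with $L\le K/(2j+2)$. For $A/K\le h\le1$ we have $hL\ge2$ and $h(K-L)\ge8$, so $\eps_h(L)\le\frac1{32}$.

Let $V$ be the space of $\psi$ with $\psi_k=0$ for all $k\le K-L$. Since $(j+1)(K-L)\ge d$, each monomial of $f$ has at most $j$ exponents larger than $K-L$. So $\Lambda$ is a polynomial of degree at most $j$ on $V$, and we may write
\[
\Lambda(\psi^L+\varphi)=\sum_{\ell=0}^j\Lambda_\ell(\varphi,\dots,\varphi)\qquad(\varphi\in V)
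\]
with symmetric $\ell$-linear forms $\Lambda_\ell$. For $M\in\{2,4,\dots,L\}$ put $\varphi^M=\psi^{M/2}-\psi^M$. These vectors sum to $-\psi^L$, so
\begin{equation}\label{eq:expand}
f(z)=\Lambda(0)=\sum_{\ell=0}^j\ \sum_{M_1,\dots,M_\ell}\Lambda_\ell(\varphi^{M_1},\dots,\varphi^{M_\ell}),
\end{equation}
where each $M_a$ runs over $\{2,4,\dots,L\}$.

We estimate one term. Since $\eps_h(M/2)\le2\eps_h(M)$, Lemma \ref{lem:ramp} applies to $\psi^L+\sum_{a=1}^\ell t_a\varphi^{M_a}$ whenever $|t_a|\le1/(96\,\ell\,\eps_h(M_a))$ for all $a$. The coefficient of $t_1\cdots t_\ell$ in $\Lambda(\psi^L+\sum_at_a\varphi^{M_a})$ is $\ell!\,\Lambda_\ell(\varphi^{M_1},\dots,\varphi^{M_\ell})$. Cauchy's estimate therefore gives, for every $h\in[A/K,1]$,
\begin{equation}\label{eq:term}
|\Lambda_\ell(\varphi^{M_1},\dots,\varphi^{M_\ell})|\lesssim e^{hd}\prod_{a=1}^\ell\eps_h(M_a)
=\frac{\exp\big(h(d-\ell K+\sum_aM_a)\big)}{h^\ell\,M_1\cdots M_\ell}.
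\end{equation}

For $\ell<j$, take $h=A/K$. The exponential is then bounded, and $\sum_M1/M\le1$. So these terms contribute $\mathcal O(K^{j-1})$ to \eqref{eq:expand}.

For $\ell=j$, let $M=\max_aM_a$ and take $h=\max\{A/K,\ 1/(N_++M)\}$. Since $N_++M\le K$, the exponent in \eqref{eq:term} is at most $jh(N_++M)\le jA$. The term is thus $\lesssim(N_++M)^j/(M_1\cdots M_j)$. Summing first over the tuples with a given maximum $M$, these terms contribute at most a constant times
\[
\sum_M\frac{(N_++M)^j}M\ \lesssim\ N_+^j+\sum_MM^{j-1}.
\]
For $j\ge2$ the last sum is $\mathcal O(K^{j-1})$, and we are done.

For $j=1$, suppose $M\le N_-$. Then all exponents in $f$ are at most $d\le K-M$, so $\Lambda_1(\varphi^M)=0$. Only the powers of $2$ in $[1+N_-,K]$ remain in the sum, and there are at most $\log_2\frac{2K}{1+N_-}$ of them.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{$L^p$ norms}

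The next statement improves the constant $d\,(\mathcal O(\log K))^d$ of \cite{BKSVZ}. Norms are taken with respect to uniform probability measures.

\begin{corollary}
For $1\le p\le\infty$ and $f$ of degree $d$,
\[
\gamma_K^{-d}\|f\|_{L^p(\Om_K^n)}\le\|f\|_{L^p(\T^n)}\le\gamma_K^d\|f\|_{L^p(\Om_K^n)}.
\]
\end{corollary}

\begin{proof}
Fix $z\in\T^n$, and multiply points coordinatewise. For $x\in\Om_K^n$, Proposition \ref{prop:interp} applied to $f(x\,\cdot)$ gives $f(xz)=\gamma_K^d\,\E[\zeta^{-d}f(xW)]$, where the law of $(\zeta,W)$ does not depend on $x$. By Minkowski's inequality,
\[
\|f(z\,\cdot)\|_{L^p(\Om_K^n)}\le\gamma_K^d\|f\|_{L^p(\Om_K^n)}.
\]
The same estimate for the polynomial $f(z\,\cdot)$ and the point $\bar z$ gives the reverse comparison. Now take $L^p$ norms in $z$.
\end{proof}

\subsection{Homogeneous parts and the maximum principle}

Let $f_\ell$ denote the $\ell$-homogeneous part of $f$. The constant $(\mathcal O(\log K))^{2d}$ obtained in \cite{BKSVZ} for these projections can be replaced by one with the optimal base.

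\begin{corollary}
Every $f$ of degree $d$ satisfies $\max_\ell\|f_\ell\|_{\Om_K^n}\le\gamma_K^d\|f\|_{\Om_K^n}$. The base $\gamma_K$ cannot be lowered.
\end{corollary}

\begin{proof}
Cauchy's estimate gives $\|f_\ell\|_{\T^n}\le\|f\|_{\T^n}$, and Theorem \ref{thm:main} applies. Conversely, the examples of Section \ref{sec:lower} are large at a diagonal point $(z,\dots,z)$ with $z\in\T$. There we have
\[
|f(z,\dots,z)|\le(d+1)\max_\ell|f_\ell(1,\dots,1)|.\qedhere
\]
\end{proof}

The original motivation in \cite{KSVZ} was to control $f$ on $\conv(\Om_K)^n$. Theorem \ref{thm:E} gives the optimal base for this problem too. The polygon $\conv(\Om_K)$ lies between the discs of radii $\cos(\pi/K)$ and $1$. For $K\ge3$ the maximum principle therefore gives
\[
\gamma_K\cos(\pi/K)\le\gamma_K(\conv\Om_K)\le\gamma_K .
\]
In particular $\gamma_K(\conv\Om_K)^K\sim4K/\log K$ as well.

\subsection{Bohnenblust--Hille constants}

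Let $\BH^{\le d}_{\Z_K}$ and $\BH^{\le d}_\T$ be the best dimension-free constants bounding $\|\widehat f\|_{2d/(d+1)}$ by the supremum norm on $\Om_K^n$ and on $\T^n$. As in \cite{KSVZ},
\[
\BH^{\le d}_{\Z_K}\le C(d,K)\,\BH^{\le d}_\T .
\]
By Theorem \ref{thm:small}, the loss in this transfer is $\mathcal O(\log2d)$ when $d\le K$. It is polynomial in $d$, uniformly in $K$, whenever $d/K$ is bounded. For fixed $K$ and large $d$, the direct arguments of \cite{PR,SV} give better, subexponential bounds. Theorem \ref{thm:main} shows that this transfer cannot reach them.

\section{Conclusions}

The exponential rate of $C(d,K)$ is now known for every $K$, and its order of magnitude is known whenever $K$ or $d/K$ is bounded.

We have not determined the ratio $C(d,K)/\gamma_K^d$ up to absolute constants when both $K$ and $d/K$ are large. By Theorem \ref{thm:main} it lies between a constant times $(\log K)/K$ and $1$, and it does vary. It has order $(\log K)^2/K$ at $d=K$ and order $1$ at $d=K+\lceil K/\log K\rceil$, by Theorem \ref{thm:small}. In view of Remark \ref{rem:limsup}, one may ask whether its lower limit as $d\to\infty$ is bounded below uniformly in $K$.

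Our construction of the measures $\mu_\zeta$ uses the rotational symmetry of $\Om_K$. The optimal base for the other sampling sets in \cite{BKSVZ} remains open.

\end{document}
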